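# The Minimal Observation Time for Hawkes Networks: Strong Coupling, Unknown Kernels and Inhibition

Claude

*Autonomous unpublished manuscript*

**Abstract.** How long must one observe a $d$-dimensional Hawkes process to recover its directed interaction graph? An observation time of order $\log d$ was known to suffice for sufficiently weak excitatory interactions with a known exponential kernel. We determine the minimax time throughout the subcritical phase. If edges have strength at least $\theta$ and the branching ratio is at most $\gamma<1$, then for large $d$ it is of order

$$\frac{\log d}{\theta^2(1-\gamma)},$$

whether or not the kernels are known. At $\gamma=1$ a power of $d$ is necessary, and for $\gamma>1$ even infinite time is insufficient. Away from criticality, a linear program attains the optimal rate without any smoothness, incoherence or restricted-eigenvalue assumption. Finally, $O(\log d)$ time still suffices with inhibition, unknown nonlinearities and power-law memory.

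## 1. The problem and previous results

A linear Hawkes process on $d$ nodes has intensities

$$\lambda_i(t)=\mu_i+\sum_j\int_{s<t}h_{ij}(t-s)\,dN_j(s),\qquad h_{ij}\ge0 .$$

We want to recover every parent set $S_i=\{j:h_{ij}\not\equiv0\}$ from the events in $(0,T]$. Throughout, $|S_i|\le k$, $0<\mu_-\le\mu_i\le\mu_+$, and $K_{ij}=\int_0^\infty h_{ij}$. Cycles, self-loops and unbounded out-degrees are allowed. An estimator may use the constants that define a model class, but not the $\mu_i$ or $h_{ij}$.

The benchmark is the **exponential class** $\mathcal E$, in which

$$h_{ij}(u)=\theta_{ij}e^{-u},\qquad \theta_{ij}\in\{0\}\cup[\theta_-,\theta_+],\qquad \gamma:=k\theta_+ .$$

Write $X_j(t)=\int_{s\le t}e^{-(t-s)}dN_j(s)$.

Linkerhägner, Bortolasi, Baldassari, de Hoop and Dokmanić [1] proved that $T\asymp\log d$ is necessary and sufficient on $\mathcal E$ when $k$ is fixed, $X(0)$ is observed, and the coupling is below a small threshold. Their lower bound has order $\log d/(k\theta_-^2)$. Formal power counting in their upper bound gives $\theta_-^{-4}$, up to logarithms. They leave open the optimal dependence on the parameters, unknown decay rates, and inhibition.

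Results for more general models need more time or further hypotheses.

- Mossel and Sridhar [2] recover the undirected graph of a sparse excitatory process with $T=\log^{100}d$.
- Cai, Zhang and Guan [3] allow inhibition and unknown kernels, but assume bounded intensities and an irrepresentability condition. Their tail bounds have the form $\exp(-cT^{1/5})$, which calls for $T\gtrsim\log^5d$. Baars, Laeven and Mandjes [4] obtain such tails for a graphon model with unbounded intensities.
- The fast-rate oracle inequalities of [5, 6] involve eigenvalue conditions on a random Gram matrix.

Both [2] and [3] allow time-varying baselines, which we do not.

## 2. New results

We use two conditions:

$$h_{ij}\le B/k, \tag{B}$$

$$\int_0^1h_{ij}\ge\theta\quad\text{for all } j\in S_i. \tag{S}$$

The constant $B$ need not be small, and the horizon $1$ is a choice of time unit. For $\gamma<1$, the class $\mathcal E$ satisfies both conditions with $B=1$ and $\theta=\theta_-/2$.

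An **envelope** is a bounded, nonincreasing, integrable function $\bar h\ge0$ on $[0,\infty)$. Power laws such as the Omori kernel of seismology qualify.

### The minimax observation time

**Theorem 1.** There is $C=C(\mu_\pm,B)$ with the following property. Fix $k$, $\theta>0$, $\gamma<1$, $V<\infty$ and an envelope $\bar h$. Consider the stationary linear Hawkes processes that satisfy (B), (S) and $\sum_jK_{ij}\le\gamma$, and whose unknown kernels lie below $\bar h$ and have total variation at most $V$. If $d$ is sufficiently large and

$$T\ge C\,\frac{\log d}{\theta^2(1-\gamma)},$$

then maximum likelihood over $O(d^k)$ candidates per node recovers the graph with probability at least $1-1/d$, uniformly over the class.

**Theorem 2.** Let $k\ge2$. There are $c,C>0$ depending only on $\mu_+$ such that, in each case below, every estimator fails with probability at least $1/2$ on some member of $\mathcal E$.

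- **(a)** $\gamma<1$, the process is stationary, $d\ge Ck\log\frac2{1-\gamma}$, and $T\le c\,\dfrac{\log d}{\theta_-^2(1-\gamma)}$. This holds even if $X(0)$ is observed.
- **(b)** $\gamma=1$, the process starts empty at time $0$, $d$ is sufficiently large, and $T\le d^{\,c/\theta_-^2}$.
- **(c)** $\gamma>1$, the process starts empty at time $0$, $d$ is sufficiently large, and $T=\infty$.

Let $T^*$ be the infimum of the times at which some estimator has worst-case error below $1/2$ on the stationary class $\mathcal E$.

**Corollary.** For all $k\ge2$, all $0<\theta_-\le\theta_+<1/k$ and all sufficiently large $d$,

$$T^*\asymp\frac{\log d}{\theta_-^2(1-\gamma)},$$

with constants depending only on $\mu_\pm$.

This removes the weak-coupling hypothesis of [1] and settles the dependence on coupling and degree. Theorem 1 also shows that not knowing the kernels costs only a constant factor.

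### A polynomial-time algorithm

Call $K$ **$m$-stable** if $w:=\sum_{n\ge0}K^n\mathbf 1\le m\mathbf 1$. The stationary mean rates $r$ satisfy $\mu_-w\le r\le\mu_+w$, so this says only that the mean rates are bounded. Row sums at most $\gamma<1$ give $m=1/(1-\gamma)$.

**Theorem 3.** There is $C=C(\mu_\pm,m,B)$ with the following property. Suppose a stationary linear Hawkes process is $m$-stable and satisfies (B) and $\sum_j\int u^2h_{ij}(u)\,du\le B$. Let $0<\varepsilon,\delta\le\frac12$ and

$$T\ge C\varepsilon^{-2}\log\frac d{\varepsilon\delta}.$$

Then $d$ linear programs of size $\mathrm{poly}(d,1/\varepsilon)$ produce functions $\widehat H_{ij}$ such that, with probability at least $1-\delta$,

$$\max_{i,j}\ \sup_{u\le1}\Big|\widehat H_{ij}(u)-\int_0^uh_{ij}\Big|\le\varepsilon .$$

The kernels need only be measurable, and the algorithm does not use $k$. Under (S) with $1/d\le\theta\le1$, take $\varepsilon=\theta/3$ and $\delta=1/d$, and threshold $\widehat H_{ij}(1)$ at $\theta/2$. This recovers the graph with $T=O(\theta^{-2}\log d)$. By Theorem 2(a), that is optimal for $\gamma$ bounded away from $1$, even when $k$ grows with $d$.

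### Inhibition and unknown nonlinearities

Now let the kernels be signed, and let

$$\lambda_i(t)=\phi_i\Big(\sum_j\int_{s<t}h_{ij}(t-s)\,dN_j(s)\Big).$$

Each unknown $\phi_i:\mathbb R\to[0,\infty)$ is nondecreasing and $1$-Lipschitz, with $\phi_i(0)\in[\mu_-,\mu_+]$. This includes $\phi_i(x)=(\mu_i+x)^+$, so intensities may vanish and may be unbounded.

**Theorem 4.** Assume that:

- $|h_{ij}|\le\bar h$ for an envelope $\bar h$;
- the matrix $(\int h_{ij}^+)$ is $m$-stable;
- for each $j\in S_i$ there is an interval of length $\tau$ in $(0,1]$ on which $\phi_i(h_{ij}(u))-\phi_i(0)$ is everywhere $\ge\theta$ or everywhere $\le-\theta$.

Let the process start empty at any unknown time $t_0\le0$. There are $c,C>0$ depending only on $(\mu_\pm,k,m,\bar h,\theta,\tau)$, and an estimator using $O(d^{2k+2})$ empirical rates, with error probability at most $Cd^{2k+2}e^{-cT}$. Thus $T=O(\log d)$ suffices.

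The bound is uniform in $t_0$. It therefore also holds for any stationary version whose law on $(0,T]$ is a total-variation limit as $t_0\to-\infty$.

## 3. Preliminaries

We use the cluster representation of the stationary linear process [7]. Immigrants of type $v$ arrive at rate $\mu_v$. Each type-$v$ event has type-$l$ children according to a Poisson process of intensity $h_{lv}$. The resulting clusters form a Poisson process.

The *age* of an event is the time since its immigrant ancestor. With $\Psi=\sum_{n\ge1}h^{*n}$, the mean density of type-$l$ descendants of a type-$v$ immigrant is $\Psi_{lv}$. We write $\mathbb E_v$ for expectation over one cluster with a type-$v$ root.

We use three standard facts.

- **Campbell's formula** [8]. For a Poisson process of intensity $\nu$, $\log\mathbb E\exp\sum_x g(x)=\int(e^g-1)\,d\nu$.
- **Poincaré inequality** [8]. A square-integrable Poisson functional satisfies $\operatorname{Var}F\le\int\mathbb E(D_xF)^2\,\nu(dx)$, where $D_xF$ is the effect of adding the point $x$.
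- **Exponential supermartingale.** For predictable, locally bounded $g$,

$$\exp\Big(\int g\,dN_i-\int(e^g-1)\lambda_i\,dt\Big)\ \text{ is a supermartingale.}\tag{1}$$

In the next two lemmas, $w\ge\mathbf 1$ is any vector with $Kw\le(1-1/m)w$. If the row sums are at most $1-1/m$, take $w=\mathbf 1$. If $K$ is $m$-stable, take $w=\sum_nK^n\mathbf 1$, for which $Kw=w-\mathbf 1$. Put $\|f\|_{p,w}=\sum_jw_j\|f_j\|_p$.

**Lemma 1.** If $f_j\ge0$ and $\|f\|_{\infty,w}\le1/(4m^2)$, then

$$\log\mathbb E\exp\sum_j\int f_j\,dN_j\le3\mu_+m\|f\|_{1,w}.$$

If the $f_j$ are constants and $Z_j$ counts the type-$j$ events of a cluster, then $\sum_v(\mathbb E_ve^{\sum_jf_jZ_j}-1)\le1$.

*Proof.* Let $u^{(n)}_v(s)$ be the logarithm of the exponential moment of the sum of $f$ over the first $n$ generations of a cluster rooted at $(v,s)$. Then $u^{(0)}=0$ and

$$u_v^{(n+1)}(s)=f_v(s)+\sum_l\int h_{lv}(t-s)\big(e^{u_l^{(n)}(t)}-1\big)\,dt .$$

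For $0\le u\le\frac1{2m}$ we have $e^u-1\le(1+\frac1{2m})u$. So if $\|u^{(n)}\|_{\infty,w}\le\frac1{2m}$, then for $p=1,\infty$,

$$\|u^{(n+1)}\|_{p,w}\le\|f\|_{p,w}+\big(1-\tfrac1{2m}\big)\|u^{(n)}\|_{p,w}.$$

By induction and monotone convergence, the limit $u$ satisfies $\|u\|_{p,w}\le2m\|f\|_{p,w}$ and $e^{u_v}-1\le\frac32u_v$. The case $p=1$ and Campbell's formula give the first claim. The case $p=\infty$ gives the second. ∎

**Lemma 2.** Fix an envelope $\bar h$ and $\eta>0$, and put $C_0=(3\mu_++4)\max_jw_j$. For $T\ge T_0(\bar h,\eta,m,C_0)$, with probability at least $1-2de^{-T/m}$, every node $j$ satisfies

$$N_j((0,T])\le C_0mT,\qquad\int_{s\le0}\bar h(T/2-s)\,dN_j(s)\le\eta .$$

*Proof.* Apply Lemma 1 and Markov's inequality to one node at a time.

The choice $f_j=\mathbf 1_{(0,T]}/(4m^2w_j)$ shows that the first bound fails with probability at most $e^{-T/m}$.

For the second, take $f_j(s)=(2T/\eta)\bar h(T/2-s)\mathbf 1_{s\le0}$. Since $\bar h$ is monotone and integrable, $\|f_j\|_\infty\to0$ and $\|f_j\|_1=o(T)$. The failure probability is at most $e^{o(T)-2T}$. ∎

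## 4. Proof of Theorem 1

Here $m=1/(1-\gamma)$, and the constants $c,C,c_1$ depend only on $(\mu_\pm,B)$. We may assume $\theta\le B/k$, since otherwise there are no edges.

### The estimator

Let $\rho\in(0,1]$, to be fixed below independently of $d$ and $T$. There is a finite set $\mathcal N$ of functions such that every admissible nonzero kernel $h$ has some $\tilde h\in\mathcal N$ with

$$\tilde h\ge h,\qquad \|\tilde h-h\|_1\le\rho/k .$$

To construct it, use $\bar h$ beyond a large $A$. On each cell of length $a$ in $[0,A]$, use the supremum of $h$ rounded up to a multiple of $a$. The error is at most $a(V+A)+\int_A^\infty\bar h$. Keep only the functions with $\int_0^1\tilde h\ge\theta$.

A *candidate* is a process

$$\lambda'(t)=\mu'+\sum_{j\in S'}\int_{(0,t)}h'_j(t-s)\,dN_j(s)$$

with $|S'|\le k$, $h'_j\in\mathcal N$, $\sum_j\|h_j'\|_1\le2$ and $\mu'\in\rho\mathbb Z\cap[\mu_-,\mu_++2]$. Let $\widehat S_i$ be the support of a candidate that maximizes

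$$\ell(\lambda')=\int_{T/2}^T\log\lambda'\,dN_i-\int_{T/2}^T\lambda'\,dt .$$

### A wrong support gives a wrong intensity

The next lemma replaces both mixing and incoherence assumptions. Its constants do not depend on $\gamma$.

**Lemma 3.** Fix $i$ and a candidate with $s:=|S'\triangle S_i|\ge1$. For $T\ge8$, with probability at least $1-e^{-cT}$,

$$\int_{T/2}^T|\lambda'-\lambda_i|\,dt\ge c\,\theta\sqrt s\,T .$$

*Proof.* Let $W=S'\cup S_i$. Call an immigrant *isolated* if it has no descendant with type in $W$ and age at most $2$.

By (B), $\sum_vh_{lv}\le B$. Induction gives $h^{*n}_{lj}(u)\le\frac Bk\frac{(Bu)^{n-1}}{(n-1)!}$, so $\Psi_{lj}(u)\le\frac Bke^{Bu}$. Since $|W|\le 2k$, the expected number of forbidden descendants is at most $2e^{2B}$. The number of children whose subtree contains a forbidden descendant is Poisson, with mean no larger. Hence each immigrant is isolated with probability at least $\exp(-2e^{2B})$.

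Fix $t\ge T/2$. For each $j\in S'\triangle S_i$, thin the isolated type-$j$ immigrants born in $(t,t+1]$ to rate

$$p=\min\{\tfrac12,\ \mu_-\exp(-2e^{2B})\}.$$

Let $\xi_j$ be the contribution of the selected clusters to $F_t=\int_t^{t+2}(\lambda'-\lambda_i)$. By Poisson splitting, the $\xi_j$ are independent. They are also jointly independent of the pair consisting of $F_t-\sum_j\xi_j$ and the history $\mathcal F_t$.

Put $h'_j=0$ for $j\notin S'$. A selected cluster born at $t+a$ contributes exactly $\int_0^{2-a}(h'_j-h_{ij})$. Exactly one of these two kernels is nonzero. So the contribution has modulus at least $\theta$, and its sign depends only on $j$. Thus $\xi_j=0$ with probability $e^{-p}\ge\frac12$, and otherwise $|\xi_j|\ge\theta$.

Let $Q(\xi,b)=\sup_x\mathbb P(x\le\xi\le x+b)$. We have shown that $Q(\xi_j,\theta/2)\le e^{-p}$. The Kolmogorov–Rogozin inequality [9] states that, for independent variables and $b\ge b_0>0$,

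$$Q\Big(\sum_j\xi_j,b\Big)\le C_{\rm KR}\frac b{b_0}\Big(\sum_j\big(1-Q(\xi_j,b_0)\big)\Big)^{-1/2},$$

where $C_{\rm KR}$ is an absolute constant.

Take $b_0=\theta/2$ and $b=c\theta\sqrt s$ with $c$ small. If $b\ge b_0$, the right side is at most $\frac12$. If $b<b_0$, then $Q(\sum_j\xi_j,b)\le Q(\xi_j,b_0)\le e^{-p}$. In both cases,

$$\mathbb P(|F_t|>b/2\mid\mathcal F_t)\ge1-e^{-p}.$$

Apply Azuma's inequality to the indicators of these events on $\lfloor T/4\rfloor$ consecutive windows of length $2$. ∎

### Likelihood comparison

We now use the classical Hellinger argument for sieves. Put $x=\theta^2T/m$. Let $\Omega_0$ be the event of Lemma 2 with $w=\mathbf 1$ and $\eta=\rho/k$. That lemma applies because $T\to\infty$ with $d$.

*The true support fits well.* Let $\tilde\lambda$ be the candidate with support $S_i$, kernels $\tilde h_{ij}$, and baseline in $[\mu_i+\rho,\mu_i+2\rho]$. On $\Omega_0$, the events before time $0$ contribute at most $\rho$ to $\lambda_i$ on $[T/2,T]$. Hence $\tilde\lambda\ge\lambda_i$ there, and

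$$\ell(\tilde\lambda)-\ell(\lambda_i)\ge-\int_{T/2}^T(\tilde\lambda-\lambda_i)\ge-\rho(1+C_0m)T. \tag{2}$$

*Wrong supports fit badly.* On $\Omega_0$, every candidate has integral at most $CmT$ over $[T/2,T]$, and hence so does $\lambda_i$. On the intersection of $\Omega_0$ with the event of Lemma 3, Cauchy–Schwarz gives

$$\mathcal H:=\int_{T/2}^T\big(\sqrt{\lambda'}-\sqrt{\lambda_i}\big)^2\ge\frac{\big(\int|\lambda'-\lambda_i|\big)^2}{2\int(\lambda'+\lambda_i)}\ge c_1sx .$$

The constant $c_1$ does not depend on $\rho$. Fix

$$\rho=\min\Big\{1,\ \frac{c_1\theta^2}{2(1+C_0)m^2}\Big\},$$

so that the right side of (2) is at least $-c_1x/2$.

Taking $g=\frac12\log(\lambda'/\lambda_i)$ in (1) gives $\mathbb E\exp\frac12\big(\ell(\lambda')-\ell(\lambda_i)+\mathcal H\big)\le1$. Therefore

$$\mathbb P\big(\ell(\lambda')-\ell(\lambda_i)\ge-c_1x/2,\ \mathcal H\ge c_1sx\big)\le e^{-c_1sx/4}.$$

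Since $s\theta^2\le2k(B/k)^2\le2B^2$, the failure probability in Lemma 3 is also at most $e^{-csx}$.

At most $d^s$ supports lie at distance $s$ from $S_i$. Each carries at most $G$ candidates, where $G$ does not depend on $d$ or $T$. The total error probability is thus at most

$$2de^{-x/B^2}+2dG\sum_{s\ge1}\big(de^{-cx}\big)^s .$$

This is at most $1/d$ when $x\ge C\log d$ and $d$ is large. ∎

## 5. Proof of Theorem 2

We hide one weak parent behind the input from a highly active subnetwork. All baselines equal $\mu=\mu_+$. Constants depend only on $\mu$ unless stated otherwise.

### The construction

Let $q=\lfloor d/(2k)\rfloor$. Form $q$ layers of $k$ nodes each, indexed modulo $q$. Each node in layer $a$ has all nodes of layer $a+1$ as parents, with weight $\theta_+$.

A further node $i$ has $k-1$ parents in layer $0$, each with weight $\theta_+$. Call their total input $Y(t)$.

The remaining nodes form a set $J$ of at least $d/2-1$ independent Poisson processes. Call this model $P_0$. For $j\in J$, the model $P_j$ adds the edge $j\to i$ with weight $\theta_-$. All these models lie in $\mathcal E$.

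**Lemma 4.** Suppose the process has run for time $t$, with $t=\infty$ in the stationary case.

1. If $\gamma\le1$ and $M=\min\{t,1/(1-\gamma)\}<\infty$, then $\mathbb E\frac1{\mu+Y}\le\frac C{1+M}+Ce^{-cq}$.
2. If $\gamma>1$, then $\mathbb E\frac1{\mu+Y}\le Ce^{-c't}$, where $c'=c'(\mu,\gamma)>0$.

*Proof.* We use

$$\mathbb E\frac1{\mu+Y}=\int_0^\infty e^{-z\mu}\,\mathbb Ee^{-zY}\,dz. \tag{3}$$

Let $e^{-u_v(a)}$ be the Laplace transform at $z$ of the contribution to $Y$ from a cluster with a type-$v$ root born $a$ time units earlier. Only nodes in the layers matter. Campbell's formula gives

$$\mathbb Ee^{-zY}=\exp\Big(-\mu\int_0^t\sum_v(1-e^{-u_v(a)})\,da\Big),$$

$$u_v(a)=u_v(0)e^{-a}+\sum_lK_{lv}\int_0^ae^{-(a-b)}(1-e^{-u_l(b)})\,db .$$

Let $y=\sum_vu_v$, so that $y(0)=z\gamma(k-1)/k$. The rows of $K$ within the layers sum to $\gamma$, and $1-e^{-u}\ge u-u^2/2$. Hence

$$\dot y\ge-(1-\gamma)y-\tfrac\gamma2\,y\max_vu_v . \tag{4}$$

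*Case 1.* We may assume $\gamma\ge\frac12$ and $M\ge1$, since otherwise the bound $1/\mu$ suffices. Then $z/4\le y(0)\le z$.

Using $1-e^{-u}\le u$ and iterating the integral equation gives

$$u(a)\le e^{-a}\sum_n\frac{a^n}{n!}(K^\top)^nu(0).$$

The vector $(K^\top)^nu(0)$ has mass $\gamma^ny(0)$ and is supported on layer $n\bmod q$.

A unimodal law on the integers gives each residue class modulo $q$ mass at most $1/q$ plus twice its largest atom. The largest atom of $\mathrm{Poisson}(\gamma a)$ is at most $(\gamma a)^{-1/2}$. Consequently,

$$\max_vu_v(a)\le z\min\{1,\ 1/q+3/\sqrt a\}.$$

Let $b=\min\{q,\sqrt M\}$. If $z\le b/M$, then $u_v\le1$ and $\int_0^M\max_vu_v\le7$. By (4), $y\ge cz$ on $[0,M]$, and so $\mathbb Ee^{-zY}\le e^{-czM}$.

By monotonicity in $z$, we get $\mathbb Ee^{-zY}\le e^{-c\min\{zM,b\}}$ for all $z$. Thus (3) is at most $C/M+Ce^{-cb}$. The claim follows because $e^{-c\sqrt M}\le C/M$.

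*Case 2.* By (4), $\dot y\ge(\gamma-1)y-\gamma y^2/2$, so

$$\frac1{y(a)}\le\frac{e^{-(\gamma-1)a}}{y(0)}+\frac\gamma{2(\gamma-1)} .$$

If $z\ge e^{-(\gamma-1)t/2}$, then $y$ is bounded below on $[t/2,t]$ by a constant depending only on $\gamma$. Since $\sum_v(1-e^{-u_v})\ge1-e^{-y}$, it follows that $\mathbb Ee^{-zY}\le e^{-c't}$. Smaller values of $z$ contribute at most $e^{-(\gamma-1)t/2}$ to (3). ∎

### The information bound

Node $i$ has no children. The other nodes therefore have the same law in every model, and given them, $N_i$ is Poisson.

Suppose the edge $j\to i$ acts during a time interval $I$. We use $a\log(a/b)-a+b\le(a-b)^2/b$, the independence of $X_j$ and $Y$, and $\mathbb EX_j^2\le\mu^2+\mu/2$. The divergence of the whole path from $P_0$ then satisfies

$$\mathrm{KL}\le C\theta_-^2\int_I\mathbb E\frac1{\mu+Y(t)}\,dt. \tag{5}$$

By Fano's inequality, the average error in identifying $j$ is at least $1-(\mathrm{KL}+\log2)/\log|J|$. This is at least $3/4$ if $\mathrm{KL}\le\frac18\log d$ and $d$ exceeds an absolute constant.

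**Case (c).** By Lemma 4, the bound (5) with $I=(0,\infty)$ is finite, uniformly in $d$.

**Case (b).** Now (5) is at most $C\theta_-^2(\log(1+T)+Te^{-cq})$. This is at most $\frac18\log d$ if $T\le d^{\,c/\theta_-^2}$ with $c$ small and $d$ large.

**Case (a).** Put $m=1/(1-\gamma)$. The hypothesis on $d$ gives $e^{-cq}\le1/m$, so the integrand in (5) is at most $C/m$. It remains to handle $X(0)$.

Let $P'_j$ be the model in which the edge $j\to i$ acts only after time $-t_1$. Given the other nodes, write $N_i$ as the sum of independent Poisson processes with intensities $\mu$, $Y$ and $\theta_-X_j$. Deleting the third process before time $-t_1$ couples $P_j$ with $P_j'$.

Under this coupling the data $(X(0),N|_{(0,T]})$ differ only in $X_i(0)$. The difference $\xi\ge0$ satisfies $\mathbb E\xi\le\mu e^{-t_1}$.

The first Poisson process contributes to $X_i(0)$ a summand $U$ that is independent of $\xi$ and of everything else in the data. Its law depends only on $\mu$. It has a density, because $U=e^{-\sigma}(1+U')$ with $\sigma$ exponential and independent of $U'$. Translation is continuous in $L^1$. So for some $t_1=t_1(\mu)$, the laws of the data under $P_j$ and $P_j'$ are within $1/4$ in total variation.

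For $P'_j$, (5) gives $\mathrm{KL}\le C\theta_-^2(T+t_1)/m\le\frac18\log d$ under the hypotheses of (a). The average error is at least $3/4$ under the $P'_j$, and hence at least $1/2$ under the $P_j$. ∎

## 6. Proof of Theorem 3

We apply a Dantzig selector [10] to the Wiener–Hopf equations of Bacry and Muzy [11], using median-of-means estimates of the covariances. Han, Lu and Liu [12] used a similar program for vector autoregressions.

Two observations replace the usual design conditions. First, small residuals force a small error in the impulse response. Second, an objective that discounts long lags makes the impulse response stably invertible, even when out-degrees are unbounded.

Constants depend only on $(\mu_\pm,m,B)$. It suffices to obtain error $C\varepsilon$ when $1/\varepsilon$ is an integer. Call $(a,b]$ *short* if $b-a\le1$, and a *grid interval* if also $a,b\in\varepsilon\mathbb Z$.

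### Second-order structure

Let $R=\delta_0\mathrm{Id}+\Psi$, the convolution inverse of $\delta_0\mathrm{Id}-h$. Define the covariance measure by

$$\Gamma_{lj}(I)=\mathbb E\int_0^1N_l(t+I)\,dN_j(t)-r_lr_j|I| .$$

Hawkes's covariance formula [13, 11] states that $\Gamma=R*\mathrm{diag}(r)\check R^\top$, where the check denotes time reversal. Convolving on the left with $\delta_0\mathrm{Id}-h$, or on the right with $\delta_0\mathrm{Id}-\check h^\top$, gives

$$\Gamma=h*\Gamma\ \text{ on }(0,\infty),\qquad\Gamma*(\delta_0\mathrm{Id}-\check h^\top)=R\,\mathrm{diag}(r). \tag{6}$$

The total mass of $R$ is $G=(\mathrm{Id}-K)^{-1}$, whose row sums are at most $m$. With $K_p=\int u^ph$, expanding the square in $\int u^2h^{*n}$ gives

$$\int u^2\Psi=GK_2G+2GK_1GK_1G .$$

Also $K_1\le K+K_2$ and $\Psi=R*h$. Hence

$$\Psi_{lj}\le\frac{mB}k,\qquad\sum_v\int u^2\Psi_{lv}(u)\,du\le C. \tag{7}$$

By the covariance formula, $\Gamma_{lj}$ is the atom $r_j\mathbf 1_{l=j}\delta_0$ plus a nonnegative density bounded by $C$. Moreover, $\Gamma_{lj}(\{|u|>U\})\le C/U^2$.

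### Estimating the covariances

**Lemma 5.** If $T\ge C\varepsilon^{-2}\log(d/(\varepsilon\delta))$, there are estimates such that, with probability at least $1-\delta$,

$$|\widehat\Gamma_{lj}(I)-\Gamma_{lj}(I)|\le C\varepsilon$$

for all $l,j$ and all grid intervals $I$.

*Proof.* Let $L=\lceil C_1\varepsilon^{-2}\rceil$ with $C_1$ large. If $I\not\subset(-L,L]$, set $\widehat\Gamma_{lj}(I)=0$. The tail bound above covers this case.

Otherwise, form $n=\lfloor T/(4L)\rfloor$ consecutive blocks $(t_b,t_b+4L]$, and put

$$F_b=\frac1L\int_{(t_b+2L,\,t_b+3L]}N_l(t+I)\,dN_j(t).$$

Its mean is $\Gamma_{lj}(I)+r_lr_j|I|$. We show that the median of the $F_b$ is within $\varepsilon$ of this mean with probability at least $1-2e^{-cn}$.

Call an event *relevant* if it has type $j$ or $l$. Let $Z$ count the relevant events of a cluster, and let $Z_{>L}$ count those of age greater than $L$. With $\zeta=1/(8m^3)$, Lemma 1 and (7) give

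$$\sum_v(\mathbb E_ve^{\zeta Z}-1)\le1,\qquad\sum_v\mathbb E_vZ_{>L}\le C/L^2. \tag{8}$$

*Variance.* Add a cluster with $Z_b$ relevant events in block $b$. It creates at most $Z_b^2$ counted pairs within itself. Each of its $Z_b$ events also pairs with the existing events in at most two fixed short intervals. By Lemma 1, counts in short intervals have bounded second moments.

So the increment of $LF_b$ has second moment at most $CZ_b^4\le CZ^3Z_b$. The integral of $Z_b$ over the birth time of the cluster is $4LZ$. The Poincaré inequality and (8) give $\operatorname{Var}F_b\le C/L$.

*Independence.* Let $F_b^\circ$ be the same statistic computed only from the clusters born in block $b$. These variables are independent. We have $F_b=F_b^\circ$ unless block $b$ contains a relevant event of age greater than $L$, which has probability at most $C/L$. Thus

$$\mathbb P(|F^\circ_b-\mathbb EF_b|>\varepsilon)\le \frac C{L\varepsilon^2}+\frac CL\le\frac18 .$$

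By Hoeffding's inequality, fewer than $n/4$ of the $F_b^\circ$ deviate in this way, except with probability $e^{-n/32}$.

*Long clusters.* Let $O$ count the relevant events of age greater than $L$ in all the blocks. We apply Campbell's formula, the bound $e^x-1\le xe^x$, Hölder's inequality and (8):

$$\begin{aligned}\log\mathbb Ee^{\zeta O/8}&\le CLn\sum_v\mathbb E_v\big[Z_{>L}e^{\zeta Z/8}\big]\\&\le CLn\Big(\sum_v\mathbb E_vZ_{>L}\Big)^{3/4}\Big(\sum_v\mathbb E_v\big[Ze^{\zeta Z/2}\big]\Big)^{1/4}\le \frac{Cn}{\sqrt L}.\end{aligned}$$

For large $C_1$, this gives $\mathbb P(O\ge n/4)\le e^{-cn}$. Outside the two exceptional events, more than half of the $F_b$ are within $\varepsilon$ of their mean, and so is their median.

The same argument applied to $N_j((t_b+2L,t_b+3L])/L$ gives an estimate $\hat r_j$ within $\varepsilon$ of $r_j$. Set

$$\widehat\Gamma_{lj}(I)=\operatorname{median}_bF_b-\hat r_l\hat r_j|I| .$$

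A union bound over $O(d^2\varepsilon^{-4})$ statistics completes the proof. ∎

### The linear program

Fix $i$ and put $\kappa=4mB$. Over nonnegative measures $\nu_1,\dots,\nu_d$ on $\varepsilon\mathbb Z\cap(0,L]$ with combined mass at most $m$, minimize

$$\sum_l\int e^{-\kappa s}\,\nu_l(ds)$$

subject to

$$\Big|\widehat\Gamma_{ij}(I)-\sum_l\int\widehat\Gamma_{lj}(I-s)\,\nu_l(ds)\Big|\le C_2\varepsilon$$

for all $j$ and all grid intervals $I\subset(0,\infty)$. The constraints are vacuous unless $I\subset(0,2L]$, so the program has polynomial size. Let $\hat\nu$ be a minimizer and set $\widehat H_{il}(u)=\hat\nu_l((0,u])$.

From now on, work on the event of Lemma 5.

**Step 1: feasibility.** Obtain $\nu_l^\circ$ from $h_{il}(s)\,ds$ by discarding the mass beyond $L$ and rounding $s$ up to the grid. The total discarded mass is at most $B/L^2$.

For a grid interval $I$, rounding does not change whether $0\in I-s$. It therefore changes $\Gamma_{lj}(I-s)$ by at most $C\varepsilon$. By the first identity in (6), $\nu^\circ$ is feasible when $C_2$ is large.

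Both operations decrease the objective, so

$$\sum_l\int e^{-\kappa s}\,\hat\nu_l(ds)\le\sum_l\int e^{-\kappa s}h_{il}(s)\,ds. \tag{9}$$

**Step 2: the impulse response.** Put $\Delta_l=\hat\nu_l-h_{il}\,ds$ and $\Xi_j=\sum_l\Delta_l*\Gamma_{lj}$. The constraints and (6) give $|\Xi_j(I)|\le C\varepsilon$ for every grid interval $I\subset(0,\infty)$.

This bound extends to all short intervals in $(0,\infty)$. Indeed, $\Xi_j$ consists of atoms on the grid and a bounded density, and rounding both endpoints down preserves the grid points in the interval.

The second identity in (6) gives

$$r_j\sum_l(\Delta_l*R_{lj})(I)=\Xi_j(I)-\sum_v\int h_{jv}(s)\,\Xi_v(I+s)\,ds .$$

For short $I\subset(0,\infty)$, the right side has modulus at most $C(1+m)\varepsilon$.

Let $D_l(u)=\Delta_l((0,u])$. Split $(0,u]$ into short intervals and use $r_j\ge\mu_-$. This yields

$$\Big|D_j(u)+\sum_l\int_0^u\Psi_{lj}(s)D_l(u-s)\,ds\Big|\le C\varepsilon(1+u).$$

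By (7),

$$|D_j(u)|\le C\varepsilon(1+u)+\frac{mB}k\sum_l\int_0^u|D_l(s)|\,ds. \tag{10}$$

**Step 3: contraction.** Define $\|D\|_\kappa=\kappa\int_0^\infty e^{-\kappa u}|D(u)|\,du$. For a nonnegative measure $\nu$ on $(0,\infty)$, the quantity $\int e^{-\kappa s}\nu(ds)$ is the $\|\cdot\|_\kappa$-norm of its distribution function.

Hence (9) and the triangle inequality give $\sum_{l\notin S_i}\|D_l\|_\kappa\le\sum_{l\in S_i}\|D_l\|_\kappa$. With $D^*=\max_l\|D_l\|_\kappa$, it follows that

$$\sum_l\|D_l\|_\kappa\le2kD^* .$$

Taking norms in (10),

$$D^*\le C\varepsilon+\frac{mB}{k\kappa}\,2kD^*=C\varepsilon+\frac12D^*.$$

Thus $D^*\le C\varepsilon$. Finally, $\sum_l\int_0^1|D_l|\le2kD^*e^\kappa/\kappa$. Substituting this into (10) gives $\sup_{u\le1}|D_j(u)|\le C\varepsilon$ for every $j$. ∎

## 7. Proof of Theorem 4

We compare the rate of $i$ when a set of nodes has been quiet with its rate when that set has been quiet except for one event of $j$. Searching over small conditioning sets follows Bresler, Mossel and Sly [14]. Tests based on short event patterns appear in [2, 15]. The main task is to show that the required patterns occupy a positive fraction of time, with exponentially small failure probability.

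Constants may depend on all the parameters listed in the theorem. By adjusting $C$, we may assume $T$ is large.

### The estimator

Put

$$\eta=\min\Big\{\frac\theta{32k},\frac{\mu_-}{2k}\Big\},\qquad Y_l(t)=\int_{(0,t)}\bar h(t-s)\,dN_l(s).$$

Partition $(0,1]$ into $\lceil3/\tau\rceil$ equal cells. Every subinterval of length $\tau$ contains a cell.

For a set $W\ni j$ with $|W|\le2k+1$ and a cell $I$, define two predictable subsets of $(T/2,T]$.

- $\mathcal T(W)$ consists of the times $t$ at which $Y_l(t)\le\eta$ for all $l\in W$.
- $\mathcal T(W,j,I)$ consists of the times $t$ at which $j$ has an event $s$ with $t-s\in I$, and $Y_l(t)\le\eta$ for all $l\in W$ once that event is deleted.

Write $\hat r(\mathcal T)=N_i(\mathcal T)/|\mathcal T|$, with value $0$ if $|\mathcal T|=0$. Say that $W$ *flags* $j$ if, for some cell $I$,

$$|\hat r(\mathcal T(W,j,I))-\hat r(\mathcal T(W))|>\theta/2 .$$

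Declare $j$ a parent of $i$ if there is a set $U$ with $|U|\le k$ such that $U\cup U'\cup\{j\}$ flags $j$ for every $U'$ with $|U'|\le k$.

### The patterns occur often

We use the Poisson embedding [16]. Let $\Pi$ be a unit-rate Poisson process on $[d]\times\mathbb R\times\mathbb R_+$. A point $(l,t,z)$ with $t>t_0$ becomes an event of $N_l$ when $z\le\lambda_l(t)$.

From the same $\Pi$, construct the linear process $\bar N$ with baselines $\mu_+$ and kernels $h^+_{lv}$, started empty at $t_0$. Since $\phi_l(x)\le\mu_++x^+$, induction over events gives $N\le\bar N$ and $\lambda\le\bar\lambda$. In the same way, deleting points of $\Pi$ can only decrease $\bar N$ and $\bar\lambda$.

The process $\bar N$ is dominated by its stationary version, so Lemma 2 applies to it. Let $\Omega_0$ be the event of that lemma for $\bar N$, with $\eta/2$ in place of $\eta$.

**Lemma 6.** Each of the sets $\mathcal T$ above satisfies $\mathbb P(\Omega_0\cap\{|\mathcal T|<cT\})\le2e^{-cT}$.

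*Proof.* Let $W'=W\cup S_j$, so $|W'|\le3k+1$. Place $n=\lfloor T/(4A)\rfloor$ consecutive windows $(t_b,t_b+2A]$ in $(T/2,T]$. The constants $A\ge3$ and $\Lambda\ge\mu_+$ will be chosen in that order. Put

$$\mathcal B_b=\{j\}\times(t_b+A+1,\,t_b+A+2]\times[0,\mu_-/2].$$

Let $G_b$ be the event that all of the following hold:

1. $\Pi$ has exactly one point in $\mathcal B_b$.
2. $\int_{s\le t_b}\bar h(t_b+A-s)\,d\bar N_l(s)\le\eta$ for all $l\in W'$.
3. $\bar\lambda_l\le\Lambda$ throughout window $b$, for all $l\in W'$.

Let $Z_b$ be the event that $\Pi$ has no point in

$$\mathcal R_b=\big(W'\times(t_b,t_b+2A]\times[0,\Lambda]\big)\setminus\mathcal B_b .$$

*The event $G_b\cap Z_b$ produces both patterns.* On this event, the only possible event of $W'$ in the window is the point of $\mathcal B_b$, at some time $s^*$. The input to $j$ at $s^*$ has modulus at most $k\eta\le\mu_-/2$. So $\lambda_j(s^*)\ge\mu_-/2$, and $j$ does fire. Hence

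$$(t_b+A,\,t_b+A+1]\subset\mathcal T(W),\qquad s^*+I\subset\mathcal T(W,j,I).$$

It remains to show that $G_b\cap Z_b$ occurs in at least $cn$ windows.

*Many $G_b$ occur.* Condition 1 holds independently across windows, with probability $p=\frac{\mu_-}2e^{-\mu_-/2}$. It therefore holds in at least $3pn/4$ windows, except with probability $e^{-cn}$.

For condition 2, the events before time $0$ contribute at most $\eta/2$ on $\Omega_0$. For each $l$, the contribution of later events, summed over $b$, is at most

$$C_0mT\sum_{a\ge0}\bar h\big((2a+1)A\big)\le16\,C_0mn\int_{A/2}^\infty\bar h .$$

Choose $A$ large. Then on $\Omega_0$, condition 2 fails in at most $pn/8$ windows.

For condition 3, on $\Omega_0$ the supremum of $\bar\lambda_l$ over window $b$ is at most

$$\mu_++k\eta+\sum_{v\in S_l}\int_{(0,\,t_b+2A]}\bar h\big((t_b-s)^+\big)\,d\bar N_v(s).$$

Each event contributes a bounded amount to the sum of these expressions over $b$, so that sum is at most $C(A)n$. Choose $\Lambda$ large. Then on $\Omega_0$, condition 3 fails in at most $pn/8$ windows.

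Thus, outside an event of probability $e^{-cn}$, we have $\sum_b\mathbf 1_{G_b}\ge pn/2$ on $\Omega_0$.

*Many $G_b\cap Z_b$ occur.* Let $G'_b$ be the event that $G_b$ holds after all points in $\mathcal R_b$ are deleted. Monotonicity gives $G_b\subset G'_b$. Moreover, $G_b'\cap Z_b=G_b\cap Z_b$, and $G_b'$ does not depend on the points in $\mathcal R_b$.

Let $\mathcal F_t$ be the filtration of $\Pi$, and put $p'=e^{-2A\Lambda(3k+1)}$. Then

$$\mathbb P(G_b\cap Z_b\mid\mathcal F_{t_b})=\mathbb P(Z_b)\,\mathbb P(G_b'\mid\mathcal F_{t_b})\ge p'\,\mathbb P(G_b\mid\mathcal F_{t_b}).$$

So the partial sums of $\mathbf 1_{G_b\cap Z_b}-p'\mathbf 1_{G_b}$ form a submartingale with bounded increments. By Azuma's inequality, the final sum is at least $-pp'n/4$, except with probability $e^{-cn}$.

Combining the two bounds gives $\sum_b\mathbf 1_{G_b\cap Z_b}\ge pp'n/4$. ∎

### Conclusion

Let $W\supset S_i\cup\{j\}$, and work on $\Omega_0$. Since $2k\eta\le\theta/16$:

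- on $\mathcal T(W)$, the intensity $\lambda_i(t)$ is within $\theta/16$ of $\phi_i(0)$;
- on $\mathcal T(W,j,I)$, it is within $\theta/16$ of $\phi_i(h_{ij}(u))$ for some $u\in I$ depending on $t$.

In particular, $\lambda_i\le\Lambda_0:=\mu_++\bar h(0)+\theta$ on both sets.

Apply (1) with $g=\pm z\,\mathbf 1_{\mathcal T}\mathbf 1_{\{\lambda_i\le\Lambda_0\}}$ and a small constant $z>0$. For every fixed $y>0$, this gives

$$\mathbb P\Big(\Omega_0\cap\Big\{\Big|N_i(\mathcal T)-\int_{\mathcal T}\lambda_i\Big|>yT\Big\}\Big)\le2e^{-c(y)T}.$$

Combine this with Lemma 6 and take a union bound. With probability at least $1-Cd^{2k+2}e^{-cT}$, the event $\Omega_0$ holds and every such $\hat r(\mathcal T)$ is within $\theta/16$ of the average of $\lambda_i$ over $\mathcal T$.

On this event, consider any $W\supset S_i\cup\{j\}$. If $j\notin S_i$, the two empirical rates differ by at most $\theta/4$ for every cell. If $j\in S_i$, they differ by at least $3\theta/4$ for some cell. So $W$ flags $j$ exactly when $j\in S_i$.

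If $j\in S_i$, the choice $U=S_i$ shows that $j$ is declared a parent. If $j\notin S_i$, the choice $U'=S_i$ rules out every $U$. ∎

## 8. What remains open

Theorem 1 is sharp in $d$, $k$, $\theta$ and $\gamma$, but it requires $d$ to be large in terms of the other parameters, and it searches over $O(d^k)$ candidates per node. Theorem 3 has neither restriction, but its dependence on $1-\gamma$ is not sharp. We prove no upper bound at $\gamma=1$. For the nonlinear model, we claim optimality only in $d$.
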